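# Solèr's theorem without atoms: infinite Baer ∗-rings and the classification of Hilbert ∗-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the properly infinite Baer ∗-rings are exactly the ∗-rings between a properly infinite real AW∗-algebra and its algebra of locally measurable operators. No scalars, order or norm are assumed. In particular, every Baer ∗-factor of type III is a real C∗-algebra. This extends Solèr's theorem from type I to all infinite types, and answers a 1995 question of Holland for those types. We then classify the dagger categories that satisfy the Lack–Tobin axioms with an arbitrary generator in place of a simple one. We show that the Gabriel–Popescu conjecture of Di Meglio and Heunen is false as stated, determine exactly when it holds, and prove that it always holds after a change of generator.

## 1. Introduction

Rings are unital and categories are locally small. We write $*$ for the dagger and $|x|^2$ for $x^*x$. An *isometry* is an $x$ with $|x|^2=1$.

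### Known results

Consider the following axioms on a dagger category.

- **(B)** There are a zero object and binary dagger biproducts.
- **(E)** Every parallel pair has an isometric equaliser.
- **(K)** Every isometry is a kernel.
- **(C)** The wide subcategory of isometries has directed colimits.

Building on Heunen and Kornell [HK], Lack and Tobin [LT] proved that these axioms and a *simple* generator characterise the categories of real, complex and quaternionic Hilbert spaces. Both papers rest on Solèr's theorem [So]: an orthomodular space with an infinite orthonormal sequence is a Hilbert space over $\mathbb R$, $\mathbb C$ or $\mathbb H$.

These results need an atom, so they say nothing about operator algebras of types II and III. The problem of removing the atom has been posed in two forms.

*For rings.* A *Baer ∗-ring* is a ∗-ring in which the right annihilator of every subset is generated by a projection. Kaplansky [Ka] introduced these rings as a purely algebraic setting for Murray–von Neumann theory. Holland [Ho, Theorem 2.1] deduced from Solèr's theorem that a separable infinite type I Baer ∗-factor satisfying Kaplansky's axiom (EP) is the ring of bounded operators on a Hilbert space. He then asked: "What can be said about the coordinatization of Baer ∗-factors of other types? Nothing seems to be known."

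*For categories.* Di Meglio and Heunen [D, DH] call a dagger category satisfying the four axioms a *Hilbert ∗-category*. They prove that its hom-sets are monotone complete and orthogonally complete. They conjecture [DH, §1.4] that, for every generator $A$, the functor $\mathbf C(A,-)$ is an equivalence onto the category $\mathbf{Hilb}_R$ of orthogonally complete inner product modules over $R=\operatorname{End}(A)$.

### New results

Projections $e,f$ are *equivalent*, written $e\sim f$, if $e=v^*v$ and $f=vv^*$ for some $v$. We write $e\precsim f$ if $e$ is equivalent to a subprojection of $f$. A projection is *finite* if it is not equivalent to a proper subprojection of itself. A Baer ∗-ring is *properly infinite* if it has no nonzero finite central projection. It is a *factor* if its only central projections are $0$ and $1$.

An *AW∗-algebra* is a complex C∗-algebra that is a Baer ∗-ring. By a *real AW∗-algebra* we mean the fixed ring $M$ of an involutive conjugate-linear ∗-automorphism $\sigma$ of an AW∗-algebra $N$. Thus $N=M[i]$. We call $M$ *monotone complete* if $N$ is. We write $LS(N)$ for the algebra of locally measurable operators, and $LS(M)$ for the fixed ring of the extension of $\sigma$ to $LS(N)$.

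**Theorem A.** *A ∗-ring is a properly infinite Baer ∗-ring if and only if it is ∗-isomorphic to a ∗-ring $R$ with*
$$M\subseteq R\subseteq LS(M)$$
*for a properly infinite real AW∗-algebra $M$. In that case*
$$M=\{x\in R: x^*x+y^*y=n\text{ for some }y\in R,\ n\in\mathbb N\}.$$
*If $R$ is an infinite factor of type I or III, then $R=M$.*

Every Baer ∗-ring is the product of a finite one and a properly infinite one [Be, §15]. So all the non-analytic examples in Kaplansky's theory come from the finite part. There the conclusion fails, already for $\mathbb Q$, and we do not classify finite Baer ∗-rings.

Call a morphism $f$ *bounded* if $f^*f+g^*g=n\cdot1$ for some morphism $g$ and some $n\in\mathbb N$.

**Theorem B.** *Axioms (B) and (E) imply (K). A dagger category satisfies (B), (E), (C) and has a generator if and only if it is dagger equivalent to $\mathbf{Hilb}_R$, where $M\subseteq R\subseteq LS(M)$ and $M$ is a monotone complete real AW∗-algebra. Moreover, $R=M$ if and only if all morphisms are bounded.*

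The morphisms of $\mathbf{Hilb}_R$ are the adjointable maps. If $R$ is a von Neumann algebra, its objects are Paschke's self-dual Hilbert modules [P].

Say that a central element $c\in\operatorname{End}(A)$ *acts on* an object $X$ if there is $c_X\in\operatorname{End}(X)$ with $c_Xx=xc$ for all $x\colon A\to X$.

**Theorem C.** *Let $\mathbf C$ be a Hilbert ∗-category with a generator $A$, and let $R=\operatorname{End}(A)$.*

1. *The dagger functor $H=\mathbf C(A,-)\colon\mathbf C\to\mathbf{Hilb}_R$ is faithful, surjective on objects up to unitaries, and bijective on the bounded morphisms between any two objects.*
2. *It is full if and only if every Hermitian central element of $R$ acts on every object. This holds if $R$ is a factor or if all elements of $R$ are bounded.*
3. *There is always a generator for which $H$ is an equivalence.*
4. *There is an example in which $H$ is not full.*

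Sections 3 and 4 prove Theorem A, and Sections 5–7 prove Theorems B and C. Solèr's theorem is not used. It is recovered in Section 4.

## 2. Operator rings

We use the following standard facts.

**(F1)** [Be] In a Baer ∗-ring $R$, $x^*x=0$ implies $x=0$. The projections form a complete lattice. If $xe_j=0$ for all $j$, then $x\bigvee e_j=0$. Corners, and commutants of ∗-closed sets, are Baer ∗-rings. We have $eRf=0$ if and only if $e$ and $f$ have orthogonal central covers.

**(F2)** [Be] An AW∗-algebra has the following properties.

- It has spectral projections, written $[a\le\lambda]$, and unique polar decompositions.
- Partial isometries with orthogonal initial projections and orthogonal final projections have a unique sum (*addability*).
- For projections $e,f$ there is a central projection $z$ with $ze\precsim zf$ and $(1-z)f\precsim(1-z)e$ (*comparability*).
- The Schröder–Bernstein theorem holds, and $e-e\wedge(1-f)\precsim f$.
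- Finite joins of finite projections are finite. For each $e$ there is a largest central projection $z$ with $ze$ finite.
- A properly infinite projection is the join of an orthogonal sequence of projections equivalent to it.
- If $q_n\downarrow0$, $q_1$ is finite, and $p\precsim q_n$ for all $n$, then $p=0$. This follows from complete additivity of the dimension function.

**(F3)** [SW2, Chapter 2] In a monotone complete C∗-algebra, $\sup c^*a_\alpha c=c^*(\sup a_\alpha)c$ for every bounded increasing net $(a_\alpha)$.

**Definition 2.1.** An *extension* of an AW∗-algebra $N$ is a ∗-ring $S\supseteq N$ such that, for every $x\in S$,
$$h_x:=(1+x^*x)^{-1}\text{ exists},\qquad h_x\in N,\qquad xh_x\in N.$$
An *operator ring* over a real AW∗-algebra $M$ is a ∗-ring $R\supseteq M$ such that $R[i]$ is an extension of $M[i]$. Here $i$ is central, $i^2=-1$ and $i^*=-i$.

In the next lemma, $(T,B)$ is either such a pair $(S,N)$ or such a pair $(R,M)$. The uniquely determined constructions in (F2) commute with $\sigma$, so they can be carried out in $B$ in both cases. A *denominator* is an element of $B$ that is invertible in $T$. For Hermitian $a,b\in T$, write $a\le b$ if $b-a=y^*y$ for some $y\in T$.

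**Lemma 2.2.**

(a) *For $x_1,\dots,x_k\in T$ there is a denominator $d$ with all $x_jd\in B$. Hence central elements of $B$ are central in $T$.*

(b) *The relation $\le$ is a partial order compatible with addition. If $a$ is Hermitian and $a\not\le0$, then $r^*ar$ is a nonzero projection for some $r$.*

(c) *Injective ∗-homomorphisms between such rings, unital or not, reflect the order. If central projections $y_n$ have join $1$ and $y_na\le0$ for all $n$, then $a\le0$.*

(d) *If $q$ is a projection and $nq\le b$ for all $n$, then $q=0$. If $a\le\varepsilon$ for all $\varepsilon>0$, then $a\le0$.*

(e) *$B=\{x\in T:|x|^2\le n\text{ for some }n\}$.*

(f) *$T$ is a Baer ∗-ring with polar decomposition, addability and comparability. For a projection $e$, the pair $(eTe,eBe)$ is of the same kind as $(T,B)$.*

*Proof.* (a) If $d$ works for $x_1,\dots,x_{k-1}$, then $dh_{x_kd}$ works for $x_1,\dots,x_k$.

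(b) Choose $d$ for $x,y$, and put $c=(|xd|^2+|yd|^2)^{1/2}$. Then $|x|^2+|y|^2=|cd^{-1}|^2$, and this vanishes only if $x=y=0$. This proves the first claim.

If $a\not\le0$, choose $d$ with $b=d^*ad\in B$. Then $q=1-[b\le\lambda]$ is nonzero for some $\lambda>0$. Take $r=d(bq)^{-1/2}$, with the inverse computed in $qBq$.

(c) Both claims follow from (b), since a nonzero projection is never $\le0$.

(d) Choose $d$ with $bd\in B$. Then $n|qd|^2\le d^*bd$ in $B$ for all $n$, so $q=0$. For the second claim, if $r^*ar=q$ is a projection, then $nq\le r^*r$ for all $n$. Now apply (b).

(e) Suppose $|x|^2\le n$, and put $h=h_x$. Then $0\le h=h(1+x^*x)h\le(n+1)h^2$, so the spectrum of $h$ misses $(0,\frac1{n+1})$. No nonzero projection annihilates $h$. Hence $h$ is invertible in $B$, and $x=(xh)h^{-1}\in B$. The other inclusion is clear.

(f) By (a) and its adjoint, every element of $T$ has both forms $d^{-1}a$ and $bd'^{-1}$, with $a,b\in B$. So the projection generating the right annihilator of $\{a_j\}$ in $B$ generates that of $\{d_j^{-1}a_j\}$ in $T$.

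With $h=h_x$ we have $|xh^{1/2}|^2=1-h$. Thus $xh^{1/2}$ lies in $B$ and has a polar decomposition $v(1-h)^{1/2}$. Then $x=v\,(1-h)^{1/2}h^{-1/2}$ is a polar decomposition of $x$.

Addability is inherited from $B$. For comparability, Zorn's lemma and addability give equivalent $e'\le e$ and $f'\le f$ such that $e-e'$ and $f-f'$ have no nonzero equivalent subprojections. By polar decomposition, $(e-e')T(f-f')=0$. Take $z$ to be the central cover of $f-f'$.

Finally, if $x\in eTe$, then $eh_x$ is the inverse of $e+x^*x$ in $eTe$. This gives the claim on corners. ∎

By addability, for projections $e,f$ there is a largest central projection $z$ with $ze\precsim f$. By comparability it satisfies
$$(1-z)f\precsim(1-z)e.\tag{1}$$

## 3. From algebra to analysis

In this section $R$ is an arbitrary Baer ∗-ring. The first lemma is a form of Kaplansky's orthogonal additivity of equivalence [Ka, Be]. We include the proof to show that it needs no further axiom.

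**Lemma 3.1.** *Let $w_j^*w_j=e_j$ and $w_jw_j^*=f_j$, where all the $e_j$ and $f_j$ together form an orthogonal family of projections. Put $e=\bigvee e_j$ and $f=\bigvee f_j$. Then there is $w$ with $w^*w=e$, $ww^*=f$ and $we_j=w_j$ for all $j$.*

*Proof.* Let $p_j\le e_j+f_j$ be the left support of $x_j=e_j+w_j$. Since $x_jx_j^*x_j=2x_j$, we have
$$2p_j=x_jx_j^*=e_j+w_j+w_j^*+f_j.$$
Put $p=\bigvee p_j$ and $w=2fpe$. By (F1), $pe_j=p_je_j$ and $f_jp=f_jp_j$. Hence $we_j=w_j=f_jw$. Thus $w^*we_j=e_j$ for all $j$, so $w^*w=e$. Likewise $ww^*=f$. ∎

The next proposition is the central step. Christensen and Pedersen [CP] used dilations to prove that properly infinite AW∗-algebras are monotone sequentially complete, and a categorical dilation argument appears in [DH]. Here a dilation is carried out with ring operations alone, and it produces the scalars and a complete norm. Defining a norm from an order is classical; see [Ha].

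**Proposition 3.2.** *If $R$ contains isometries $s_1,s_2$ with $s_1^*s_2=0$, then $R$ is an operator ring.*

*Proof.* The map $(x_{jk})\mapsto\sum s_jx_{jk}s_k^*$ identifies $M_2(R)$ with a corner of $R$. The ring $S=R[i]$ is the commutant of $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $M_2(R)$. So $S$ is a Baer ∗-ring, and in the same way so is $M_2(S)$.

*Step 1: the order.* Since $|x|^2+|y|^2=|s_1x+s_2y|^2$, the elements $|y|^2$ form the positive cone of a partial order on the Hermitian elements of $S$.

Given $x\in S$, let $G$ be the projection generating the right annihilator of $\left(\begin{smallmatrix}x&-1\\0&0\end{smallmatrix}\right)$, and put $h=G_{11}$. Then $G_{21}=xh$ and $G_{12}=hx^*$. Since $G$ fixes the column $(1,x)$, we get $h(1+x^*x)=1$. Both factors are Hermitian, so $h=(1+x^*x)^{-1}$. Also $h=h^2+|xh|^2$ and $1-h=(1-h)^2+|xh|^2$. Therefore
$$|h|^2\le1,\qquad|xh|^2\le1.\tag{2}$$

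In particular, positive integers are invertible, so $S$ is a $\mathbb Q[i]$-algebra. Positive rationals are sums of squares, so they preserve the positive cone. An element that dominates a positive rational is invertible.

We also have
$$b\ge|x|^2\text{ and }b\text{ invertible}\quad\Longrightarrow\quad xb^{-1}x^*\le1.\tag{3}$$
Indeed, $c=xb^{-1}x^*$ satisfies $c^2\le c$, so $1-c=(1-c)^2+(c-c^2)\ge0$.

*Step 2: adding isometries.* The elements $t_n=s_2^ns_1$, for $n\ge0$, are isometries with orthogonal ranges. Put $P=\bigvee_{n\ge1}t_nt_n^*$.

If $(u_n)_{n\ge1}$ are any isometries with orthogonal ranges, there is $U$ with
$$Ut_n=u_n\quad(n\ge1),\qquad UU^*\le1.$$
To see this, apply Lemma 3.1 to $w_n=s_2u_nt_n^*s_1^*$ and put $U=s_2^*ws_1$.

*Step 3: prescribing coefficients.* Suppose $\sum_{n=1}^k|x_n|^2\le\lambda$ for all $k$, where $\lambda$ is a positive rational. We claim that there is a unique $x\in PS$ with $t_n^*x=x_n$ for all $n\ge1$, and that $|x|^2\le2\lambda$.

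Uniqueness follows from (F1). For existence, fix $y\in t_0S$ with $|y|^2=2\lambda$. We construct isometries $u_n\in t_0S+\dots+t_nS$ with orthogonal ranges such that $u_n^*y=x_n$.

Given $u_1,\dots,u_{k-1}$, put $r=y-\sum_{n<k}u_nx_n$. Then $t_k^*r=0$, $u_n^*r=0$ for $n<k$, and
$$r^*r=r^*y=b:=2\lambda-\sum_{n<k}|x_n|^2\ \ge\ \lambda+|x_k|^2.$$
So $b$ is invertible. By (3) there is $c$ with $|c|^2=1-x_kb^{-1}x_k^*$. Put
$$u_k=rb^{-1}x_k^*+t_kc.\tag{4}$$
Then $|u_k|^2=1$, $u_n^*u_k=0$ for $n<k$, and $u_k^*y=x_k$.

With $U$ as in Step 2, the element $x=PU^*y$ proves the claim. Denote it by $[x_1,x_2,\dots]$. Subtracting $\sum_{n\le k}t_nx_n$ from it gives
$$\big|[x_1,x_2,\dots]\big|^2=\sum_{n\le k}|x_n|^2+\big|[0,\dots,0,x_{k+1},\dots]\big|^2.\tag{5}$$

*Step 4: there are no infinitesimals.* Suppose $|a|^2\le1/k$ for all $k\ge1$. Then $x=[a,a,\dots]$ and $x'=[0,a,a,\dots]$ exist. Choose $U$ as in Step 2 with $Ut_n=t_{n+1}$. By uniqueness, $x=PU^*x'$. Using (5),
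$$|x|^2\le|x'|^2=|x|^2-|a|^2.$$
Hence $a=0$.

*Step 5: the norm.* Let $N$ be the set of $x\in S$ for which
$$\|x\|=\inf\{\lambda\in\mathbb Q_{>0}:|x|^2\le\lambda^2\}$$
is finite. If $|x|^2\le\lambda^2$ and $|y|^2\le\mu^2$, then $|xy|^2\le\lambda^2\mu^2$ and
$$|x+y|^2\le(1+\mu/\lambda)|x|^2+(1+\lambda/\mu)|y|^2\le(\lambda+\mu)^2.$$
By (3), $\|x^*\|=\|x\|$. With Step 4, this makes $N$ a normed ∗-algebra over $\mathbb Q[i]$.

If $a$ is Hermitian and $a^2\le\lambda^2$, then $\pm2\lambda a\le a^2+\lambda^2\le2\lambda^2$, so $\pm a\le\lambda$. Taking $a=x^*x$ gives $\|x\|^2\le\|x^*x\|$, and hence the C∗-identity.

*Step 6: completeness.* By taking real and imaginary parts and subsequences, it suffices to sum a series of Hermitian elements $a_n$ with $\|a_n\|<2^{-n}$. Write $a_n+2^{-n}=|x_n|^2\le2^{1-n}$, and let $x=[x_1,x_2,\dots]\in N$. By (5) and Step 3,
$$\Big\||x|^2-\sum_{n\le k}|x_n|^2\Big\|\le2^{2-k}.$$
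So $\sum a_n$ converges to $|x|^2-1$.

Thus $N$ is complete. Its scalar multiplication extends to $\mathbb C$, and $N$ is a C∗-algebra. It contains all projections of $S$, so it is an AW∗-algebra. The conjugation of $R[i]$ preserves $N$ and its norm, so $N=M[i]$ with $M=N\cap R$. By (2), $S$ is an extension of $N$. ∎

The usual proof that a properly infinite ring contains such isometries uses comparability, which is not yet available. We obtain enough of it from Proposition 3.2 itself.

A *ladder* is an infinite orthogonal sequence of mutually equivalent nonzero projections. Every infinite projection $e$ dominates a ladder: if $v^*v=e>vv^*$, take $v^n(e-vv^*)v^{*n}$.

**Lemma 3.3.** *If $e$ is the join of a ladder $(e_n)$, then $eRe$ contains two isometries with orthogonal ranges.*

*Proof.* Write $e_I=\bigvee_{n\in I}e_n$. By Lemma 3.1, $e_I\sim e_{I'}$ whenever $I$ and $I'$ are infinite and disjoint. Split the odd numbers into infinite sets $I_1,I_2$, and the even numbers into infinite sets $I_1',I_2'$. Then $e=e_{\rm even}+e_{\rm odd}\sim e_{I_k}+e_{I'_k}$ for $k=1,2$. ∎

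**Proposition 3.4.** *Every properly infinite Baer ∗-ring is an operator ring.*

*Proof.* Assume $R\ne0$. Take a maximal family of ladders $(e^\alpha_n)_n$ whose members are all mutually orthogonal. By Lemma 3.1, the projections $e_n=\bigvee_\alpha e_n^\alpha$ form a ladder. Let $e$ be its join. Then $eRe$ is an operator ring, and $g=1-e$ dominates no ladder.

*Claim.* If $f\le e$, $g'\le g$ and $g'Rf\ne0$, then $f$ and $g'$ have nonzero equivalent subprojections.

Take $0\ne x\in g'Rf$. Then $x^*x$ is a nonzero Hermitian element of the operator ring $fRf$. By Lemma 2.2(b), there are $r\in fRf$ and a nonzero projection $q\le f$ with $(xr)^*xr=\pm q$. The minus sign would give $(xr+q)^*(xr+q)=0$, and then $q=q(xr+q)=0$. So $xr$ is the required partial isometry, which proves the claim.

Using the claim, Zorn's lemma and Lemma 3.1, choose recursively $g_n\le g-\sum_{k<n}g_k$ and $f_n\le e_n$ such that
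$$g_n\sim f_n,\qquad\Big(g-\sum_{k\le n}g_k\Big)R\,(e_n-f_n)=0.$$
Let $z$ be the central cover of $g-\bigvee g_n$. By (F1), $z(e_n-f_n)=0$, so $zg_n\sim ze_n$ for all $n$. Since $g$ dominates no ladder, these projections vanish. Hence $z\le g$. So $z$ dominates no ladder and is finite, and therefore $z=0$.

It follows that $g=\bigvee g_n\sim\bigvee f_n\le e$. Choose $v$ with $v^*v=g$ and $vv^*\le e$. Choose four isometries $t_1,\dots,t_4$ of $eRe$ with orthogonal ranges. Then $t_1+t_2v$ and $t_3+t_4v$ are isometries of $R$ with orthogonal ranges, and Proposition 3.2 applies. ∎

## 4. Local measurability

A decreasing sequence of projections $(q_n)$ in an AW∗-algebra $N$ is *negligible* if $\bigwedge q_n=0$ and the central projections $z$ for which some $zq_n$ is finite have join $1$.

The algebra $LS(N)$ was constructed by Saitô [Sa]; see also [Ch]. For a von Neumann algebra it is the usual algebra of locally measurable operators. We use only two of its standard properties.

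**(F4)** $LS(N)$ is an extension of $N$ in the sense of Definition 2.1. A positive $h\in N$ is invertible in $LS(N)$ if the sequence $[h\le2^{-n}]$ is negligible.

We show that $LS(N)$ is the largest extension. For EW∗-algebras over von Neumann algebras this is due to Zakirov and Chilin [ZC]. The proof below needs neither a Hilbert space nor normal states.

**Lemma 4.1.** *Let $N\ne0$ be an AW∗-algebra with no nonzero finite projection. There is a projection $p\ne0$ such that $p\precsim q$ for every projection $q$ with central cover $1$.*

*Proof.* For $e\ne0$, let $\delta(e)$ be the least cardinal $\kappa$ such that $e$ does not dominate $\kappa$ orthogonal, mutually equivalent, nonzero projections. We first note the following.

(∗) *If $e$ dominates $\kappa\ge\aleph_0$ orthogonal copies of $f\ne0$, then there is a central $w$ with $wf\neq0$ such that $we$ is equivalent to an orthogonal join of $\mu$ copies of $wf$, where $\kappa\le\mu<\delta(e)$.*

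Indeed, extend the family to a maximal one, of size $\mu$, with remainder $r$. Comparability and maximality give a central $w$ with $wr\precsim wf\ne0$. As $\mu+1=\mu$, addability and Schröder–Bernstein give (∗).

Choose $p\ne0$ with $\delta(p)$ minimal. Then $\delta$ is constant on the nonzero subprojections of $p$. Given $q$, let $z$ be the largest central projection with $zp\precsim q$, and suppose $z\ne1$. By (1), $p'=(1-z)p$ dominates a copy $q'$ of $(1-z)q\ne0$.

The projection $q'$ is properly infinite, so (∗) applies to $p'$ and $q'$. It gives a central $w$ such that $wp'$ is equivalent to a join of $\kappa$ copies of $wq'\ne0$, where $\aleph_0\le\kappa<\delta(p')=\delta(wq')$.

Hence $wq'$ dominates $\kappa$ orthogonal copies of some $f\ne0$. By (∗) again, there is a central $w'\le w$ such that $w'q'$ is equivalent to a join of $\mu\ge\kappa$ copies of $w'f\ne0$. Since $\kappa\mu=\mu$, we get $0\ne w'p'\sim w'q'\precsim q$. This contradicts the maximality of $z$. ∎

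**Proposition 4.2.** *Let $S$ be an extension of $N$. If a positive $h\in N$ is invertible in $S$, then $q_n=[h\le2^{-n}]$ is negligible.*

*Proof.* The projection $\bigwedge q_n$ annihilates $h$, so it is $0$. Suppose the second condition fails. After cutting down by a nonzero central projection, we may assume that $wq_n$ is infinite for every $n$ and every central projection $w\ne0$.

We first find a projection $p\ne0$ and orthogonal projections $f_n\le q_n$ with $f_n\sim p$.

Suppose $N$ has a finite projection $p\ne0$. Given $f_1,\dots,f_{n-1}$ with sum $f$, put $g=q_n\wedge(1-f)$. Then $q_n-g\precsim f$ is finite, so $wg$ is infinite for every central $w\ne0$. Comparability gives $p\precsim g$, and we choose $f_n\le g$.

Suppose $N$ has no nonzero finite projection. Write each $d_k=q_k-q_{k+1}$ as an orthogonal join of projections $d_{k,n}\sim d_k$, $n\ge1$. The projections $\bigvee_{k\ge n}d_{k,n}\le q_n$ are orthogonal for different $n$. The $n$th one is equivalent to $q_n$, so it has central cover $1$. Lemma 4.1 now supplies $p$ and the $f_n$.

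Choose $w_n$ with $w_n^*w_n=p$ and $w_nw_n^*=f_n$. Since $\|hw_n\|\le2^{-n}$, the series $x=\sum hw_n$ converges in $N$. Put $y=h^{-1}x\in S$.

Fix $j$, and choose a denominator $d$ with $dw_j^*h^{-1}\in N$. By continuity of multiplication in $N$,
$$dw_j^*y=(dw_j^*h^{-1})x=\sum_ndw_j^*w_n=dp.$$
Thus $w_j^*y=p$ for all $j$. It follows that $y^*y\ge\sum_{j\le k}y^*f_jy=kp$ for all $k$, contradicting Lemma 2.2(d). ∎

**Corollary 4.3.** *Up to isomorphism, the operator rings over $M$ are exactly the ∗-rings between $M$ and $LS(M)$.*

*Proof.* Let $S$ be an extension of $N$, and let $d$ be a denominator. By Proposition 4.2 and (F4), $d^*d$ and $dd^*$ are invertible in $LS(N)$. Hence so is $d$.

By Lemma 2.2(a), $S$ is a right ring of fractions of $N$ with respect to its denominators. By the universal property of such rings [La, §10], the inclusion of $N$ extends uniquely to a ring homomorphism $S\to LS(N)$. It is injective, since $ad^{-1}\mapsto0$ forces $a=0$. By uniqueness it preserves $*$.

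The same universal property extends $\sigma$ uniquely to $LS(N)$. When $S=R[i]$, uniqueness shows that the embedding respects the conjugations. So $R\subseteq LS(M)$.

Conversely, if $M\subseteq R\subseteq LS(M)$, then $R[i]\cong R+iR$ is an extension of $N$ by (F4). ∎

**Proof of Theorem A.** By Lemma 2.2, an operator ring $R$ over $M$ is a Baer ∗-ring with the same projections, central projections and partial isometries as $M$. So $R$ is properly infinite exactly when $M$ is. The equivalence now follows from Proposition 3.4 and Corollary 4.3. The formula for $M$ is Lemma 2.2(e).

Let $R$ be a factor, let $x\in R$, and put $q_n=[h_x\le2^{-n}]$. The largest central projection $z\in N$ with $zq_n$ finite is $\sigma$-invariant, so it is $0$ or $1$. By Proposition 4.2, $q_n$ is finite for large $n$.

In type III this means that $q_n=0$. In type I there is a minimal projection, and each nonzero $q_n-q_{n+1}$ dominates a copy of it. A finite projection dominates no ladder, by Lemma 3.3, so again $q_n=0$ for large $n$. In both cases $h_x$ is invertible in $M$, and so $x\in M$. ∎

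**Lemma 4.4.** *A nonzero operator ring whose only projections are $0$ and $1$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ with the usual conjugation.*

*Proof.* All spectral projections are trivial, so the Hermitian elements of $M$ are real scalars. Applying this to $h_x$ gives $R=M$. For $x\ne0$, both $x^*x$ and $xx^*$ are nonzero reals, so $R$ is a division ring. Each $x$ satisfies the real quadratic equation $x^2-(x+x^*)x+x^*x=0$. Frobenius' theorem identifies $R$, and the equation identifies the involution. ∎

**Solèr's theorem as a special case.** Let $E$ be an orthomodular space over $K$ with an infinite orthonormal sequence. Its adjointable operators form a Baer ∗-factor $R$ of type I. The sequence gives a ladder, so $R$ is infinite by Lemma 3.3, and $R=M$. Let $p$ be the projection onto the first vector of the sequence. Then $K\cong pRp$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. The space $E\cong Mp$, with the form $x^*y$, is positive definite and complete.

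## 5. The endomorphism rings of a Hilbert ∗-category

**Lemma 5.1.** *Axioms (B) and (E) imply that the category is additive and satisfies (K).*

*Proof.* By (B), the hom-sets are commutative monoids. The morphism
$$m=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix}\colon X^2\to X^3$$
is an equaliser of $\pi_1+\pi_2$ and $\pi_3$. By (E), $m=k\varphi$ with $k$ an isometry and $\varphi$ invertible. So $m^*m=\varphi^*\varphi=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ is invertible.

The first column $(a,c)$ of its inverse satisfies $2a+c=1_X$ and $a+2c=0$. Hence $1_X+3c=2(a+2c)=0$. So additive inverses exist, and an isometry $k$ is a kernel of $1-kk^*$. ∎

From now on $\mathbf C$ satisfies (B), (E) and (C). Every projection $e$ has the form $kk^*$, where $k$ is an isometric kernel of $1-e$.

Given objects $X_j$, let $\bigoplus X_j$ be the colimit, provided by (C), of their finite biproducts. It has isometric injections $\iota_j$ with orthogonal ranges. Any isometries $u_j\colon X_j\to Y$ with orthogonal ranges *assemble* to a unique isometry $U$ with $U\iota_j=u_j$.

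The $\iota_j$ are jointly epic. Indeed, if $f\iota_j=0$ for all $j$, then the $\iota_j$ factor through the isometric kernel $k$ of $f$. Assembling the factors gives $U$ with $kU=1$, so $f=0$.

**Lemma 5.2.** *Each $\operatorname{End}(X)$ is an operator ring.*

*Proof.* Let $F\subseteq\operatorname{End}(X)$. Choose a maximal orthogonal family of nonzero projections $u_ju_j^*$ annihilated on the left by $F$, with each $u_j$ an isometry. Assemble the $u_j$ to $U$, and put $e=UU^*$. Then $Fe=0$.

Suppose $Fg=0$, and put $g'=(1-e)g$. Let $1-l$ be the projection onto the kernel of $g'^*$. Then $fg'=0$ implies $fl=0$, so $Fl=0$ and $el=0$. By maximality $l=0$, and hence $g=eg$. Thus $\operatorname{End}(X)$ is a Baer ∗-ring.

The Baer ∗-ring $\operatorname{End}(\bigoplus_{\mathbb N}X)$ contains two isometries with orthogonal ranges, assembled from $(\iota_{2n})$ and $(\iota_{2n+1})$. By Proposition 3.2 it is an operator ring, and $\operatorname{End}(X)$ is a corner of it. ∎

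We may regard a morphism $f\colon X\to Y$ as an element of $\operatorname{End}(X\oplus Y)$. By Lemma 2.2, $f$ has a polar decomposition, and $f^*f\ge0$ in $\operatorname{End}(X)$. The proof of (3) therefore works for morphisms between different objects.

The next two lemmas are essentially the completeness theorems of [DH]. We give short proofs along the lines of the transfinite argument of Saitô and Wright [SW1].

**Lemma 5.3.** *Let $x_j\colon A\to X_j$, and suppose all finite sums $\sum|x_j|^2$ are $\le b$. There is a unique $x\colon A\to\bigoplus X_j$ with $\iota_j^*x=x_j$, and it satisfies $|x|^2\le b$. Consequently $|x|^2$ is the supremum of the finite sums.*

*Proof.* Uniqueness holds because the $\iota_j$ are jointly epic. For existence and the bound, well-order the index set and use induction on its order type.

Let $\varepsilon>0$ and $Y=A\oplus\bigoplus X_j$. Choose $y\colon A\to Y$ with range in the first summand and $|y|^2=b+\varepsilon$. We construct isometries $u_k\colon X_k\to Y$ with orthogonal ranges such that $u_k^*y=x_k$, and $\iota_j^*u_k=0$ for $j>k$.

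At stage $k$, assemble $(u_j)_{j<k}$ to $U$. The induction hypothesis gives $|U^*y|^2\le b-|x_k|^2$. So $r=y-UU^*y$ satisfies $|r|^2\ge\varepsilon+|x_k|^2$. Define $u_k$ by (4), with $|r|^2$ in place of $b$ and $\iota_k$ in place of $t_k$.

Finally, assemble all the $u_k$ to $U$ and put $x=U^*y$. Then $|x|^2\le b+\varepsilon$. By uniqueness, $x$ depends on neither $b$ nor $\varepsilon$. So $|x|^2\le b$ by Lemma 2.2(d). Since $|x|^2$ dominates the finite sums, it is their supremum. ∎

**Lemma 5.4.** *The real AW∗-algebra $M$ of bounded elements of $\operatorname{End}(A)$ is monotone complete.*

*Proof.* By Lemma 5.3, in any endomorphism ring a positive family whose finite sums are bounded above has a sum, meaning a supremum of the finite sums.

Let $(a_\alpha)$ be a well-ordered increasing family of positive elements that is bounded above. Define recursively $c_\alpha=a_\alpha-\sum_{\beta<\alpha}c_\beta$. By induction, $c_\alpha\ge0$ and $\sum_{\beta\le\alpha}c_\beta=a_\alpha$. Hence $\sum c_\alpha=\sup a_\alpha$.

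Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality [AR, 1.6]. By induction on cardinality, every increasing net that is bounded above has a supremum.

Now $\operatorname{End}(A)[i]$ is the commutant of the unitary $J$ in $\operatorname{End}(A\oplus A)$. A bounded increasing net in $M[i]$ has a supremum in the larger ring. That supremum is bounded and commutes with $J$, so it lies in $M[i]$. ∎

## 6. The categories $\mathbf{Hilb}_R$

Let $R$ be an operator ring over a monotone complete $M$. Put $S=R[i]$ and $N=M[i]$.

**Lemma 6.1.** *Every increasing net $(a_\alpha)$ in $S$ that is bounded above has a supremum, and $\sup c^*a_\alpha c=c^*(\sup a_\alpha)c$ for all $c\in S$.*

*Proof.* First let the net be bounded in $N$, with supremum $a$ in $N$. Given an upper bound $b\in S$, choose a denominator $d$ with $bd\in N$. By (F3), $d^*ad\le d^*bd$, so $a\le b$. Thus $a$ is also the supremum in $S$.

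In general we may assume $0\le a_\alpha\le b$. With $d$ as before, the order automorphism $a\mapsto d^*ad$ carries the net to a bounded net in $N$. So the supremum exists. Given $c$, choose a denominator $d'$ with $c'=d^{-1}cd'\in N$, and apply (F3) to $c'$ and the net $d^*a_\alpha d$. ∎

Summation of positive families with bounded finite sums is additive and positively homogeneous. It therefore extends linearly to the complex span of these families. The extension commutes with $*$ and with $\sigma$. By Lemma 6.1 and polarisation, it also commutes with left and right multiplication.

An *inner product module* is a right $R$-module with a Hermitian sesquilinear $R$-valued form such that $|x|^2:=\langle x,x\rangle\ge0$, with equality only for $x=0$.

A module map that preserves $|\cdot|^2$ preserves inner products. Indeed, if a Hermitian form $\beta$ vanishes on the diagonal, then $\beta(x,yr)+\beta(x,yr)^*=0$. Taking $r=\beta(x,y)^*$ gives $\beta(x,y)=0$.

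For a family $p=(p_j)$ of projections in $R$, define
$$\ell^2(p)=\Big\{(x_j):x_j\in p_jR,\text{ the finite sums }\textstyle\sum|x_j|^2\text{ are bounded above}\Big\}.$$
It is an inner product module with $\langle x,y\rangle=\sum x_j^*y_j$. The sum is defined because $4x_j^*y_j=\sum_{k=0}^3i^{-k}|x_j+i^ky_j|^2$.

Let $\delta_j$ be the vector with $p_j$ in place $j$ and zeros elsewhere. An adjointable map on $\ell^2(p)$ is determined by its values on the $\delta_j$. If $x_F$ is the truncation of $x$ to a finite set $F$, then $\inf_F|x-x_F|^2=0$.

**Definition 6.2.** $\mathbf{Hilb}_R$ is the dagger category of inner product modules unitarily isomorphic to some $\ell^2(p)$, with adjointable maps.

Lemma 6.5 shows that these are the modules of [DH].

Call a vector $v$ *normalised* if $|v|^2$ is a nonzero projection. Then $v=v|v|^2$. By Lemma 2.2(b), every nonzero vector has a normalised multiple. A *basis* is a maximal orthogonal family of normalised vectors, so only $0$ is orthogonal to a basis.

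For an orthogonal family of normalised vectors $v_k$, expanding $|x-\sum_{k\in F}v_k\langle v_k,x\rangle|^2$ gives Bessel's inequality. Hence, with $q_k=|v_k|^2$,
$$Wx=(\langle v_k,x\rangle)_k\in\ell^2(q),\qquad|Wx|^2\le|x|^2.\tag{6}$$

**Lemma 6.3.** *Let $(v_k)$ be an orthogonal family of normalised vectors in an object $E$ of $\mathbf{Hilb}_R$. There is a unique adjointable $V\colon\ell^2(q)\to E$ with $V\delta_k=v_k$. It is an isometry, and it is unitary if $(v_k)$ is a basis.*

*Proof.* Take $E=\ell^2(p)$. We show that $W$ is adjointable.

For $y\in\ell^2(q)$, put $\eta_j=\langle W\delta_j,y\rangle$. Then $\langle y,W\eta_F\rangle=|\eta_F|^2$, so
$$0\le|y-W\eta_F|^2\le|y|^2-|\eta_F|^2.$$
Thus $\eta\in E$.

For $x\in E$, put $d=\langle y,Wx\rangle-\langle\eta,x\rangle$. This is unchanged when $x$ is replaced by $x-x_F$. So $d=\langle\xi,\zeta\rangle$ in $\ell^2(q)\oplus E$, where $\xi=(y,-\eta)$ and $\zeta=(W(x-x_F),\,x-x_F)$. Put $b=1+|\xi|^2$. Expanding $|\zeta-\xi b^{-1}d|^2\ge0$ gives
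$$|b^{-1}d|^2\le d^*b^{-1}d\le|\zeta|^2\le2|x-x_F|^2.$$
Taking the infimum over $F$ gives $d=0$.

Put $V=W^*$. Then $V\delta_k=v_k$ and $V^*V\delta_k=\delta_k$, so $V^*V=1$. For every $x$, the vector $x-VV^*x$ is orthogonal to all the $v_k$. This gives the last claim. ∎

A statement like the next one is announced, without proof, in [DH, §1.4].

**Proposition 6.4.** *$\mathbf{Hilb}_R$ satisfies (B), (E) and (C). The module $R$ is a generator with endomorphism ring $R$.*

*Proof.* Axiom (B) is clear. So is the last sentence, since each vector $x$ gives an adjointable map $r\mapsto xr$.

For (E), let $T$ be adjointable. Apply Lemma 6.3 to a basis of the submodule $\ker T$. Then $TV=0$. If $Tx=0$, then $x-VV^*x$ lies in $\ker T$ and is orthogonal to the basis, so it vanishes. Thus $V$ is an isometric kernel of $T$.

For (C), it suffices to treat well-ordered chains [AR, 1.7]. Regard such a chain as a nested family $(E_\alpha)$. Choose recursively a basis of $E_\alpha$ containing all the earlier bases. Let $(v_k)$ be the union of these bases, and put $q_k=|v_k|^2$.

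By Lemma 6.3, $v_k\mapsto\delta_k$ defines a cocone of isometries $E_\alpha\to\ell^2(q)$. Any other cocone of isometries sends $(v_k)$ to an orthogonal family of normalised vectors. By the same lemma, it factors through this cocone by a unique isometry. ∎

Following [DH], an inner product module is *orthogonally complete* if, for every orthogonal family $(x_k)$ with the finite sums $\sum|x_k|^2$ bounded above, there is a vector $s$ with $\langle s,x_k\rangle=|x_k|^2$ for all $k$ and $|s|^2=\sum|x_k|^2$.

**Lemma 6.5.** *The objects of $\mathbf{Hilb}_R$ are exactly the orthogonally complete modules.*

*Proof.* Let $(x_k)$ be such a family of nonzero vectors in an object of $\mathbf{Hilb}_R$. By Section 5 there are polar decompositions $x_k=v_ka_k$. The $v_k$ are orthogonal and normalised, and $s=V((a_k)_k)$ works.

Conversely, let $E$ be orthogonally complete, with basis $(v_k)$. The map $W$ of (6) is injective. Given $\eta\in\ell^2(q)$, let $s$ be the vector associated with the family $(v_k\eta_k)$. For $k\in F$,
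$$|\langle v_k,s\rangle-\eta_k|^2\le\Big|s-\sum_{j\in F}v_j\eta_j\Big|^2=|\eta|^2-|\eta_F|^2.$$
So $Ws=\eta$ and $|Ws|^2=|s|^2$. Thus $W$ is unitary. ∎

## 7. The classification

Let $A$ be a generator of $\mathbf C$, and put $R=\operatorname{End}(A)$. By Lemmas 5.2 and 5.4, Section 6 applies to $R$. Give $HX=\mathbf C(A,X)$ the inner product $x^*y$. Then $H$ is additive and faithful, and it preserves adjoints.

### Proof of Theorem C(1)

Let $(v_j)$ be a basis of $HX$. Write $p_j=v_j^*v_j=k_jk_j^*$ with isometries $k_j\colon A_j\to A$. Assemble the isometries $v_jk_j$ to $U\colon\bigoplus A_j\to X$. For every $x\in HX$, the vector $(1-UU^*)x$ is orthogonal to the basis, so it vanishes. Hence $U$ is unitary.

By Lemma 5.3, $x\mapsto(v_j^*x)$ is a bijection $HX\to\ell^2(p)$ that preserves $|\cdot|^2$, so it is unitary. Thus $H$ takes values in $\mathbf{Hilb}_R$. Every $\ell^2(p)$ arises in this way, by splitting the $p_j$ and taking $X=\bigoplus A_j$.

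Next we lift projections. Given a projection $P$ on $HX$, let $e\in\operatorname{End}(X)$ be the join of the left supports of the vectors in the range of $P$. Then $e$ fixes that range, and by (F1) it annihilates the kernel of $P$. So $He=P$.

Let $T\colon HX\to HY$ be adjointable. As in Step 1 of Proposition 3.2, the projection onto its graph has $(1+T^*T)^{-1}$ and $T(1+T^*T)^{-1}$ among its matrix entries. Lifting this projection gives morphisms $h$ and $a$ of $\mathbf C$ with
$$Hh=(1+T^*T)^{-1},\qquad Ha=T\,Hh,\qquad0\le h\le1.\tag{7}$$
If $h$ is invertible, then $T=H(ah^{-1})$.

If $T$ is bounded, then $Hh\ge\varepsilon$ for a positive rational $\varepsilon$. By Lemma 2.2(c), $h\ge\varepsilon$, so $h$ is invertible. The same lemma shows that the lift of $T$ is bounded. ∎

### Proof of Theorem C(2)

Right multiplication by a central $c\in R$ is an adjointable map on $HX$. It lifts to $\mathbf C$ exactly when $c$ acts on $X$. So the condition is necessary.

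By part (1), bounded central elements always act. If $R$ is a factor and $c$ is Hermitian and central, then $h_c$ and $ch_c$ have central spectral projections, so $c$ is a real scalar. This gives the two special cases.

Now assume the condition. We must show that $h\in\operatorname{End}(X)$ in (7) is invertible, knowing that $Hh$ is.

Put $q_n=[h\le2^{-n}]$ for $n\ge0$. By part (1), $H$ identifies the bounded parts of $\operatorname{End}(X)$ and $\operatorname{End}(HX)$. The latter is an operator ring by Proposition 6.4 and Lemma 5.2. So $(q_n)$ is negligible by Proposition 4.2.

*A central partition.* Work in $Q=\operatorname{End}(A\oplus X)$, and let $e$ be the projection onto $A$. Let $z_n$ be the largest central projection of $Q$ with $z_ne\precsim q_n$. The $z_n$ decrease.

Their meet $z$ satisfies $ze\precsim q_n$ for all $n$. Negligibility and the last item of (F2), applied to a copy of $ze$ in $\operatorname{End}(X)$, give $ze=0$. As $A$ is a generator, $z=0$.

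Put $z_{-1}=1$ and $y_n=z_{n-1}-z_n$. The $y_n$ are orthogonal central projections with join $1$. By their definition and (1),
$$y_nq_n\precsim y_ne\quad(n\ge0),\qquad y_ne\precsim y_nq_{n-1}\quad(n\ge1).\tag{8}$$
The norm-convergent sum $g=\sum2^{-n}y_n$ is central. So $g=g_A\oplus g_X$, with $g_Xx=xg_A$ for all $x\in HX$.

*The element $g$ is invertible.* Add partial isometries that witness the second relation in (8). This gives $v\colon A\to X$ with $y_nv^*q_{n-1}v=y_ne$ for $n\ge1$. Since $Hh$ is surjective, $v=hx$ for some $x\colon A\to X$. Hence
$$y_ne=y_nx^*hq_{n-1}hx\le4^{1-n}y_nx^*x=4y_ng^2x^*x\qquad(n\ge1).$$
Also $y_0g=y_0$. By Lemma 2.2(c), $1\le g_A^2(1+4x^*x)$ in $R$, so $g_A$ is invertible. By hypothesis, $g_A^{-1}$ acts on $X$. The resulting endomorphism is an inverse of $g_X$, because $H$ is faithful.

*The element $h$ is invertible.* Put $q=\bigvee y_nq_n$. By the first relation in (8), $q=uu^*$ for some $u\colon A\to X$. Write $u=hx'$, again by surjectivity. For each $n$,
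$$y_ng_X^{-1}(h+q)=2^ny_n(h+q_n)\ge y_n1_X.$$
So $g_X^{-1}(h+q)\ge1$. Therefore $h+q=h(1+x'u^*)$ is invertible. Thus $h$ has a right inverse, and being Hermitian it is invertible. ∎

### Proof of Theorem C(3)

For each central $c\in R$ that fails to act on some object, choose such an object $X^c$. Put $A'=A\oplus\bigoplus_cX^c$, with injection $\iota\colon A\to A'$. Then $A'$ is a generator.

Let $c'$ be central in $\operatorname{End}(A')$. Then $c=\iota^*c'\iota$ is central in $R$. For $x\colon A\to A'$ we have $c'x=c'(x\iota^*)\iota=xc$. So $c$ acts on $A'$, and hence on each retract of $A'$. By the construction of $A'$, $c$ acts on every object $X$.

For $f\colon A'\to X$ and $x\colon A\to A'$, we have $c_Xfx=fxc=fc'x$. Hence $c_Xf=fc'$. So $c'$ acts on every object, and parts (1) and (2) apply to $A'$. ∎

### Proof of Theorem C(4)

We use the following observation.

(†) *A wide dagger subcategory of a Hilbert ∗-category that is closed under addition and contains all isometries is a Hilbert ∗-category.*

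Axioms (B) and (C) are inherited. So is (E), since the factorisation of $f$ through an isometric equaliser $k$ is $k^*f$.

Let $\mathbf P$ be the product of countably many copies of the category of complex Hilbert spaces. Its morphisms are arbitrary sequences $(T_k)$ of bounded operators. Let $\mathbf D$ be the wide subcategory of sequences of the form
$$T_k=B_k+F_k,\qquad\sup_k\|B_k\|<\infty,\qquad\sup_k\operatorname{rank}F_k<\infty.$$
The axioms hold in $\mathbf P$ coordinatewise, and in $\mathbf D$ by (†). In both categories, $A=(\mathbb C)_k$ is a generator with endomorphism ring $\mathbb C^{\mathbb N}$.

Suppose $c=(c_k)$ acts in $\mathbf D$ on $X=(\ell^2)_k$. Then $c_X=(c_k1)_k$, so $c_k1=B_k+F_k$ as above. Restricting to $\ker F_k\ne0$ gives $|c_k|\le\|B_k\|$. So $c=(1,2,3,\dots)$ does not act on $X$, and $\mathbf D(A,-)$ is not full. ∎

No other choice of morphisms for $\mathbf{Hilb}_R$ repairs the conjecture. The natural endomorphisms of the identity functor form the ring $\mathbb C^{\mathbb N}$ for $\mathbf P$, and the ring $\ell^\infty$ for $\mathbf D$. Only the first ring is von Neumann regular. So $\mathbf P$ and $\mathbf D$ are inequivalent, although their generators have the same endomorphism ring.

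### Proof of Theorem B

The first assertion is Lemma 5.1. Each $\mathbf{Hilb}_R$ in the statement satisfies the axioms, by Corollary 4.3 and Proposition 6.4.

Conversely, by Theorem C(3), a category satisfying the axioms is dagger equivalent to $\mathbf{Hilb}_R$, where $R$ is the endomorphism ring of a suitable generator. This ring has the required form by Lemmas 5.2 and 5.4 and Corollary 4.3.

If all morphisms are bounded, then $R=M$ by Lemma 2.2(e). If $R=M$, then by (†) the bounded morphisms of $\mathbf{Hilb}_M$ form a Hilbert ∗-category with generator $M$. Its functor $H$ is the inclusion into $\mathbf{Hilb}_M$, which is full by Theorem C(2). So all morphisms are bounded. ∎

Finally, Theorem C and Lemma 4.4 recover the theorem of Lack and Tobin, without (K) and with a weaker condition on the generator.

**Corollary 7.1.** *A dagger category is dagger equivalent to the category of real, complex or quaternionic Hilbert spaces if and only if it satisfies (B), (E) and (C) and has a nonzero generator $A$ such that every isometry into $A$ is zero or unitary.*
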